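\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Billiard complexity in convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billiard trajectories in a convex polyhedron are coded by the faces they hit. We show that every convex polyhedron of $\R^3$, whatever its angles, produces at least $n^{6-o(1)}$ words of length $n$, and that every rational convex polyhedron of $\R^d$ produces at least $n^{3d-3-o(1)}$. These are the exponents of the cube and of the hypercube. They are exact for the number of words needed to code a given proportion of the trajectories.

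\medskip\noindent R\'ESUM\'E. Le billard dans un poly\`edre convexe quelconque de $\R^3$ engendre au moins $n^{6-o(1)}$ mots de longueur $n$. Dans un poly\`edre convexe rationnel de $\R^d$, il en engendre au moins $n^{3d-3-o(1)}$. Ces exposants sont exacts si l'on ne code qu'une proportion donn\'ee des trajectoires.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: polyhedral billiard, coding, complexity, velocity averaging.

\noindent AMS codes: 37C83; 37B10; 37A35.

\section{Introduction}

Let a particle travel inside a convex polyhedron $P\subset\R^d$ and bounce off the faces by specular reflection. If each face carries a letter, the successive collisions spell a word. The \emph{complexity} $p(n)$ is the number of words of length $n$ obtained in this way. The \emph{directional complexity} $p(n,v)$ counts only the trajectories which start in the direction $v$. A third count takes the Liouville measure into account: for $0<\eps<1$, let $p_\eps(n)$ be the least number of words of length $n$ which suffice to code a proportion $1-\eps$ of the phase space. Clearly $p_\eps(n)\le p(n)$. We want to know how fast these functions grow, and how much the answer depends on $P$.

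For a polygon, $p(n)$ is subexponential by a theorem of Katok \cite{Ka}, and at least quadratic by a theorem of Troubetzkoy \cite{Tr}. For a rational convex polygon, Cassaigne, Hubert and Troubetzkoy \cite{CHT} deduced from Masur's estimates \cite{Ma1,Ma2} that it has order $n^3$. Krueger, Nogueira and Troubetzkoy \cite{KNT} obtained the exponent $3$ along a subsequence for Baire generic polygons. They also bounded from below the size of the set of points sharing a typical word, in polygons and in polyhedra, which gives polynomial upper bounds for $p_\eps(n)$.

For a convex polyhedron, $p(n)$ is again subexponential \cite{Be2}, but Masur's estimates have no known counterpart, and the precise results concern special tables. The directional complexity has order $n^{d-1}$ for generic directions in the hypercube \cite{AMST,Ba}, and order $n^2$ in some right prisms over tiling polygons \cite{Be1}. Bedaride and Hubert \cite{BH} proved that the complexity of the hypercube has order $n^{3d-3}$. (They give the same letter to parallel faces, which changes $p(n)$ by a factor at most $2^d$.) Their proof counts diagonals in the lattice $\mathbb Z^d$, and a general polyhedron has no such lattice. We show that their exponent is nevertheless not special to the hypercube.

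\begin{theorem}\label{three}
Let $P$ be any convex polyhedron of $\R^3$ and let $0<\eps<1$. There is $C>0$ such that for all large $n$
$$n^{6-C/\log\log n}\le p_\eps(n)\le Cn^{6}.$$
In particular $p(n)\ge n^{6-C/\log\log n}$.
\end{theorem}

Thus no convex polyhedron has a smaller complexity exponent than the cube. There is no arithmetic or genericity assumption: the theorem applies, for instance, to the regular tetrahedron.

A polyhedron is \emph{rational} if the linear parts of the reflections in its faces generate a finite group. This restricts the directions of the faces but not their positions.

\begin{theorem}\label{rational}
Let $P$ be a rational convex polyhedron of $\R^d$, $d\ge3$, and let $0<\eps<1$. There are $c,C>0$ such that for all large $n$
$$c\,\frac{n^{3d-3}}{(\log n)^{2d-2}}\le p_\eps(n)\le Cn^{3d-3}.$$
In particular $p(n)\ge c\,n^{3d-3}/(\log n)^{2d-2}$. Moreover, for almost every direction $v$ there is $c(v)>0$ such that $p(n,v)\ge c(v)\,n^{d-1}/(\log n)^{3d-3}$ for all large $n$.
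\end{theorem}

\begin{remark}
The new content is in the lower bounds. We prove no upper bound for $p(n)$ itself, and we leave open the lower bound for irrational polyhedra when $d\ge4$.

The letters $c$ and $C$ stand for positive constants which may change from line to line. They depend only on $P$, and on $\eps$ or $\eta$ when these appear.
\end{remark}

\subsection{Overview of the proof}
Instead of counting diagonals, we show that most words have small measure. The lines which are parallel to a given trajectory, and have the same code during a time $T$, form a beam. In Section \ref{sec:prel} the lower bounds are reduced to showing that this beam usually has width about $1/T$ in \emph{every} transverse direction.

In Section \ref{sec:free} we prove an inequality which forbids long rectangles without singularities in a typical plane. It rests on a decomposition into angular Fourier modes that goes back to Guillemin and Kazhdan \cite{GK}, and was used on flat surfaces by Forni and Moll \cite{FM}. The resulting Lemma \ref{average} is a form of velocity averaging \cite{GLPS}, and we claim no novelty for it. We also mention the recent proof of ergodicity for all irrational triangles \cite{OA}, which we do not use.

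The inequality makes the beam thin in a typical direction. The main difficulty is that its cross-section could still be a needle. After the elementary upper bound of Section \ref{sec:upper}, we exclude needles in two different ways. In a rational polyhedron it is enough to test finitely many directions, and the corresponding planes carry an invariant measure (Section \ref{sec:rat}). In an irrational polyhedron the direction of the needle is not controlled. However, in the planes which make an angle $2^{-j}$ with it, singularities are $2^j$ times rarer than usual. For a single $j$ this does not contradict our inequality, but in dimension three the sum over $j$ does (Section \ref{sec:three}).

\section{Background}

\subsection{Billiard}
From now on $P\subset\R^d$, $d\ge3$, is a compact convex polyhedron with non-empty interior, scaled to have diameter $1$. A \emph{face} has dimension $d-1$ and an \emph{edge} has dimension $d-2$. Let $\Sigma$ be the union of the edges, and $W\subset O(d)$ the group generated by the linear parts of the reflections in the faces.

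The phase space is $P\times S^{d-1}$. Its normalized Lebesgue measure $m$ is invariant under the billiard flow. A point $z=(x,v)$ is \emph{regular} if $x$ is interior to $P$ and the trajectory of $z$ never meets $\Sigma$. For each $v$, this holds for almost every $x$.

\begin{definition}
The \emph{cell} of a word of length $n$ is the set of regular points whose first $n$ collisions spell this word. So $p_\eps(n)$ is the least number of such cells with total measure at least $1-\eps$.
\end{definition}

We unfold the trajectory of a regular point into the line $t\mapsto x+tv$. It runs through a chain $(P_i)_{i\in\mathbb Z}$ of reflected copies of $P=P_0$. It passes from $P_{i-1}$ to $P_i$ at a time $t_i$, through a face $A_i$, with $t_0<0<t_1$. The faces $A_1,\dots,A_n$ depend only on the word of length $n$.

\begin{lemma}\label{times}
We have $t_{i+1}-t_i\le1$. There is $C_0\ge1$ such that a time interval of length $T$ contains at most $C_0(1+T)$ collisions.
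\end{lemma}

\begin{proof}
The first bound comes from the diameter. By a theorem of Sinai \cite{Si}, the number of reflections of a trajectory in a convex polyhedral cone is bounded in terms of the cone. In balls of a fixed small radius, $P$ coincides with one of finitely many such cones.
\end{proof}

\subsection{Geometry}
Let $\pi_v$ be the orthogonal projection onto $v^\perp$, and $B(w)$ the ball of radius $w$ centred at $0$ in $v^\perp$. For a regular point $z=(x,v)$, the set $\Delta_i=\pi_v(A_i-x)$ is a convex polyhedron of $v^\perp$ with $0$ in its interior. Its facets are projections of edges.

\begin{definition}
Let $I$ be a time interval. A \emph{constraint} of $z$ on $I$ is a pair $(\nu,h)$, where $\nu\in v^\perp$ is a unit vector and $h>0$, such that the hyperplane $\langle\nu,y\rangle=h$ contains a facet of some $\Delta_i$ with $t_i\in I$. The \emph{cross-section} of $z$ on $I$ is
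$$K_I=\bigcap_{t_i\in I}\Delta_i=\{y\in v^\perp:\ \langle\nu,y\rangle\le h\text{ for all constraints on }I\}.$$
\end{definition}

\begin{lemma}\label{cross}
Consider a line $t\mapsto x+tv+y(t)$, where $y:\R\to v^\perp$ is affine.
\begin{enumerate}
\item If it meets $A_i$, then $y(t)\in\Delta_i$ for some $t$ with $|t-t_i|\le1$.
\item If $y(t)$ is interior to $\Delta_i$ whenever $|t-t_i|\le1$, then at one of these times the line passes from $P_{i-1}$ to $P_i$ through the relative interior of $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $A_i$ is the graph over $\Delta_i$ of an affine function $\theta$ with $\theta(0)=t_i$. We have $|\theta-t_i|\le1$ on $\Delta_i$, with strict inequality in the interior. This gives (1). In case (2), the affine function $t-\theta(y(t))$ is negative at $t_i-1$ and positive at $t_i+1$.
\end{proof}

We also need to move a trajectory sideways. Let $M$ be the flat manifold obtained by gluing two copies of $P\setminus\Sigma$ along the faces. Let $V$ be the set of orthonormal pairs $(v,u)$ of $\R^d$, and $\F$ the bundle of orthonormal pairs of tangent vectors to $M$. Its elements are called \emph{frames}. Up to null sets, $\F$ consists of two copies of $P\times V$, and subsets of $P\times V$ are lifted to both copies. Unfolding gives charts $U\times V$ with $U\subset\R^d$, whose transition maps are isometries with linear part in $W$. In these charts put
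$$X=v\cdot\nabla_x,\qquad Y=u\cdot\nabla_x,$$
$$R_\theta(v,u)=(v\cos\theta+u\sin\theta,\,-v\sin\theta+u\cos\theta).$$
The vector fields $X$ and $Y$ commute. We write $\phi_t$ and $\psi_s$ for their flows; $\phi_t$ projects to the billiard flow.

\begin{definition}
A probability measure $\mu$ on $V$ is \emph{admissible} if it is invariant under $W$ and under the rotations $R_\theta$. We denote by $m_\mu$ the probability measure on $\F$ which is proportional to $dx\otimes\mu$ in the charts.
\end{definition}

The flows $\phi_t,\psi_s$ are defined $m_\mu$-almost everywhere and preserve $m_\mu$. The $O(d)$-invariant measure is always admissible, and for this measure we write $m$ instead of $m_\mu$. The norm $\|\cdot\|$ is that of $L^2(m_\mu)$.

\begin{definition}
A closed rectangle $\mathcal R\subset\R^2$ containing $0$ is \emph{free} at the frame $\xi=(x,v,u)$ if the exponential map of $M$ at $x$ is defined at $tv+su$ for all $(t,s)\in\mathcal R$. For $a\ge1$ let
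$$\rho_a(\xi)=\sup\{r>0:\ [-ra,ra]\times[-r/a,r/a]\text{ is free at }\xi\}.$$
\end{definition}

Equivalently, a free rectangle is one which immerses in $M$ as a flat totally geodesic piece tangent to $(v,u)$. On it we have $\phi_t\psi_s\xi=\psi_s\phi_t\xi$, and $\mathcal R-(t,s)$ is free at this new frame. Therefore, wherever the flows are defined,
\begin{equation}\label{lip}
|\rho_a\circ\phi_t-\rho_a|\le|t|/a,\qquad|\rho_a\circ\psi_s-\rho_a|\le a|s|.
\end{equation}
If the square $[-\delta,\delta]^2$ is not free, then $\rho_a\le a\delta$. In particular $\rho_a\le a$.

\subsection{Analysis}
The next two lemmas are classical. We include the short proofs.

\begin{lemma}\label{capacity}
Let $Q$ be a convex polygon of diameter at most $1$, and let $0<\delta\le1$. If $g\in H^1(Q)$ vanishes within distance $\delta$ of a vertex, then
$$\Big(\int_Q|g|\Big)^2\le\big(1+2\log(1/\delta)\big)\,|Q|\int_Q|\nabla g|^2.$$
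\end{lemma}

\begin{proof}
Put the vertex at $0$ and let $\ell(y)=\inf\{s>0:y\in sQ\}$. For almost every $y\in Q$ we have $|g(y)|\le\int_\delta^1|\nabla g(sy)|\,ds$. Hence
$$\int_Q|g|\le\int_\delta^1s^{-2}\int_{sQ}|\nabla g|\,dy\,ds\le\int_Q\frac{|\nabla g|}{\max(\delta,\ell)}.$$
Since $\int_Q\max(\delta,\ell)^{-2}=|Q|(1+2\log(1/\delta))$, the Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{smooth}
For $\sigma>0$ let $S_\sigma f=\frac1{2\sigma}\int_{-\sigma}^\sigma f\circ\psi_s\,ds$ and $\Psi_\sigma=\sigma YS_\sigma^2$. Then $\Psi_\sigma$ is a contraction of $L^1$ and of $L^\infty$, and
$$\int_0^\infty\|\Psi_\sigma f\|^2\,\frac{d\sigma}\sigma\le C\|f\|^2.$$
\end{lemma}

\begin{proof}
The first assertion follows from $\Psi_\sigma f=\frac12\big((S_\sigma f)\circ\psi_\sigma-(S_\sigma f)\circ\psi_{-\sigma}\big)$. In the spectral representation of the flow $\psi_s$, the operator $\Psi_\sigma$ is the multiplication by $i\sin^2(\sigma y)/(\sigma y)$, and $\int_0^\infty\sin^4(y)\,y^{-3}dy$ is finite.
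\end{proof}

\section{Preliminary results}\label{sec:prel}

\begin{definition}
A regular point is \emph{$(\lambda,\gamma)$-enclosed} on $I$ if, for every unit vector $y\in v^\perp$, it has a constraint $(\nu,h)$ on $I$ with $h\le\lambda$ and $\langle\nu,y\rangle\ge\gamma$.
\end{definition}

Both lower bounds will be obtained through the following statement.

\begin{proposition}\label{count}
Let $T\ge1$ and $0<\lambda,\gamma\le1$. Suppose that the points which are not $(\lambda,\gamma)$-enclosed on $[0,2T]$ form a set of measure at most $(1-\eps)/4$. Then for $n\ge11C_0T/\gamma$
$$p_\eps(n)\ge c\Big(\frac{\gamma T}{\lambda^2}\Big)^{d-1}.$$
\end{proposition}

We first give three lemmas on constraints. The first two will be used to check the hypothesis of the proposition, and the third to prove it.

\begin{lemma}\label{corridor}
Let $(x,v,u)$ be a frame with $(x,v)$ regular, and let $s_1\le0\le s_2$. If $s_1u$ and $s_2u$ are interior to $K_{[-\tau-2,\tau+2]}$, then $[-\tau,\tau]\times[s_1,s_2]$ is free.
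\end{lemma}

\begin{proof}
By Lemma \ref{cross}, for $s\in[s_1,s_2]$ the line $x+su+\R v$ crosses the relative interiors of all the faces $A_i$ with $|t_i|\le\tau+2$, in order. The last of these faces has $t_i>\tau+1$, so it is crossed after the time $\tau$. Likewise the first one is crossed before $-\tau$. Thus the rectangle $x+[-\tau,\tau]v+[s_1,s_2]u$ is cut by these faces into pieces which lie in the successive copies $P_i$ and avoid their edges. Folding the copies gives the required immersion in $M$.
\end{proof}

\begin{lemma}\label{near}
Let $w,\kappa>0$. The set of frames which have a constraint $(\nu,h)$ on $I$ with $h\le w$ and $|\langle\nu,u\rangle|\le\kappa$ has $m$-measure at most $C|I|w\kappa$. In particular
$$m\{B(w)\not\subset K_I\}\le C|I|w.$$
\end{lemma}

\begin{proof}
Since $m$ is invariant, the mean number of collisions $(q,v,u)$ with a face $A$, per unit time, is given by the flux measure. This measure is $(\vol P)^{-1}$ times the product of the Lebesgue measure of $\pi_vq\in\pi_vA$ and the uniform measure of the incoming pair $(v,u)$. Fix $v$ and a facet of $\pi_vA$, with unit normal $\nu$. The points of $\pi_vA$ within $w$ of the hyperplane of this facet have volume at most $Cw$. The condition $|\langle\nu,u\rangle|\le\kappa$ has probability at most $C\kappa$. Summing over faces and facets, the mean number of such collisions during $I$ is at most $C|I|w\kappa$. For the last assertion take $\kappa=1$.
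\end{proof}

\begin{lemma}\label{cell}
Let $T\ge1$, $0<\lambda,\gamma\le1$ and $s=8T/\gamma$. Suppose that $z$ is $(\lambda,\gamma)$-enclosed on $[0,2T]$ and on $[s,s+2T]$, and that $t_n\ge s+2T$. Then the cell of length $n$ containing $z$ has measure at most $C\big(\lambda^2/(\gamma T)\big)^{d-1}$.
\end{lemma}

\begin{proof}
Let $(x',v')$ belong to this cell. Its unfolded line meets $A_1,\dots,A_n$ in order. It meets a face with $t_i\in[0,2T]$ before a face with $t_i\in[s,s+2T]$, and $s-1>2T+1$, so $\langle v',v\rangle>0$. We may therefore write it as $t\mapsto x+tv+y(t)$ with $y(t)=\alpha+t\beta\in v^\perp$.

Let $\tau$ be the midpoint of one of the two intervals. Choose a constraint $(\nu,h)$ on this interval with $h\le\lambda$ and $\langle\nu,y(\tau)\rangle\ge\gamma|y(\tau)|$. By Lemma \ref{cross} we have $\langle\nu,y(t)\rangle\le h$ for some $t$ with $|t-\tau|\le T+1\le2T$. Hence
$$\gamma|y(\tau)|\le\lambda+2T|\beta|.$$
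The two midpoints are at distance $s$, so $\gamma s|\beta|\le2\lambda+4T|\beta|$, that is, $|\beta|\le\lambda/(2T)$. It follows that $|y(T)|\le2\lambda/\gamma$, and then that $|y(t)|\le3\lambda/\gamma$ for $|t|\le1$. So $v'$ lies in a cap of radius $\lambda/(2T)$, and $x'$ lies in a cylinder of radius $3\lambda/\gamma$ and length $2$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}
By Lemma \ref{times}, $t_n\ge n/C_0-1\ge10T/\gamma\ge s+2T$. Since $m$ is invariant, Lemma \ref{cell} applies to all points outside a set of measure $(1-\eps)/2$. A family of cells of total measure at least $1-\eps$ therefore covers a measure at least $(1-\eps)/2$ with cells obeying the bound of that lemma. \qed

\section{Free rectangles}\label{sec:free}

In this section $\mu$ is any admissible measure. We call \emph{test function} a bounded function $F$ on $\F$ whose weak derivatives $XF$ and $YF$, taken in the charts, belong to $L^2(m_\mu)$. For example, $F$ may be bounded and uniformly Lipschitz along almost every orbit of each of the two flows.

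\begin{proposition}\label{key}
Let $0<\delta\le1$. Let $F\ge0$ be a test function which vanishes at every frame where the square $[-\delta,\delta]^2$ is not free. Then
$$\Big(\int F\,dm_\mu\Big)^2\le4\big(1+2\log(1/\delta)\big)\,\|XF\|\,\|YF\|.$$
\end{proposition}

What matters is that the right side contains the product of the two norms and not the sum of their squares. This comes from the next lemma.

\begin{lemma}\label{average}
Let $F$ be a test function and $F_0=\frac1{2\pi}\int_0^{2\pi}F\circ R_\theta\,d\theta$. Then
$$\|XF_0\|^2+\|YF_0\|^2\le4\,\|XF\|\,\|YF\|.$$
\end{lemma}

\begin{proof}
Suppose first that $F$ has compact support in $\F$ and is smooth in $x$, with bounded derivatives. Write $F=\sum_{k\in\mathbb Z}F_k$ with $F_k\circ R_\theta=e^{ik\theta}F_k$. Put $Z=X-iY$ and $\bar Z=X+iY$. The rotation $R_\theta$ multiplies $v-iu$ by $e^{i\theta}$, so $Z$ raises the index of a mode by one and $\bar Z$ lowers it by one. Hence
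$$2(XF)_k=ZF_{k-1}+\bar ZF_{k+1},\qquad-2i(YF)_k=ZF_{k-1}-\bar ZF_{k+1}.$$
As $X$ and $Y$ commute and are skew-symmetric, $\langle XF_k,YF_k\rangle$ is real. Therefore
$$b_k:=\|XF_k\|^2+\|YF_k\|^2=\|ZF_k\|^2=\|\bar ZF_k\|^2.$$
The real part of the scalar product of the two previous identities gives
$$|b_{k-1}-b_{k+1}|\le4\,\|(XF)_k\|\,\|(YF)_k\|.$$
We have $\sum b_k=\|ZF\|^2<\infty$, so $b_k\to0$. Summing over $k=1,3,5,\dots$ and using the Cauchy--Schwarz inequality, we get $b_0\le4\|XF\|\|YF\|$.

Now let $F$ be any test function. The $r$-neighbourhood of $\Sigma$ has volume at most $Cr^2$. Let $\chi_r(x)$ be $0$ when $\mathrm{dist}(x,\Sigma)\le r^2$, be $1$ when $\mathrm{dist}(x,\Sigma)\ge r$, and be affine in $\log\mathrm{dist}(x,\Sigma)$ in between. Then $\|\nabla\chi_r\|^2\le C/\log(1/r)$. Since $F$ is bounded, $\chi_rF\to F$ for the norm $\|F\|+\|XF\|+\|YF\|$. Next we convolve $\chi_rF$ in the variable $x$ with a radial mollifier of small radius. This operation does not depend on the chart and commutes with $X$ and $Y$. So $F$ is a limit, for the same norm, of functions of the first kind. The inequality applied to their differences shows that the derivatives of their averages converge in $L^2$, and the lemma follows.
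\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The function $F_0$ depends only on $x$ and on the oriented plane $\Pi$ spanned by $(v,u)$. Its gradient along $\Pi$ has squared length $|XF_0|^2+|YF_0|^2$. Slice $P$ by the planes parallel to $\Pi$. By Fubini's theorem, the restriction of $F_0$ to almost every slice $Q$ is in $H^1(Q)$.

The slice $Q$ is a convex polygon of diameter at most $1$, and its vertices lie in $\Sigma$. If $x\in Q$ is within $\delta$ of a vertex, the square $[-\delta,\delta]^2$ is free for no basis of $\Pi$ at $x$, so $F_0$ vanishes there. We apply Lemma \ref{capacity} to each slice, take square roots, and integrate over the slices and over $\Pi$. The Cauchy--Schwarz inequality gives
$$\Big(\int F_0\,dm_\mu\Big)^2\le\big(1+2\log(1/\delta)\big)\big(\|XF_0\|^2+\|YF_0\|^2\big).$$
Since $F$ and $F_0$ have the same integral, Lemma \ref{average} concludes.
\end{proof}

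\begin{corollary}\label{strip}
For $T\ge2$ and $1/T\le\lambda\le1$,
$$m_\mu\{[-T,T]\times[0,\lambda]\text{ is free}\}\le C\,\frac{\log T}{\lambda T}.$$
\end{corollary}

\begin{proof}
Let $a\ge1$, $F=\max(\rho_a^2-1,0)$ and $S=\int_{\rho_a>1}\rho_a^2\,dm_\mu$. We have $\int F\,dm_\mu\ge S-1$, and \eqref{lip} gives $\|XF\|\|YF\|\le4S$. Proposition \ref{key} applies with $\delta=1/a$ and yields $S\le C(1+\log a)$. Hence $\int\rho_a^2\,dm_\mu\le C(1+\log a)$.

Take $a^2=2T/\lambda$. If the rectangle is free at $\xi$, then $\rho_a(\psi_{\lambda/2}\xi)^2\ge\lambda T/2$. The corollary follows from Markov's inequality and the invariance of $m_\mu$.
\end{proof}

\section{Upper bound}\label{sec:upper}

The following estimate needs no assumption on $P$. It is proved in the spirit of \cite{KNT}, with a box adapted to the flow in place of a ball.

\begin{theorem}\label{upper}
For every convex polyhedron of $\R^d$ we have $p_\eps(n)\le Cn^{3d-3}$ for large $n$.
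\end{theorem}

\begin{proof}
By Lemma \ref{near}, there is $c>0$ such that, with $w=c/n$, the points $z=(x,v)$ satisfying
$$B(w)\subset K_{[0,n]}\quad\text{and}\quad\mathrm{dist}(x,\partial P)\ge c$$
form a set of measure at least $1-\eps$. Take such a point. Since $t_n\le n$, we have $B(w)\subset\Delta_i$ for $1\le i\le n$.

Let $x'=x+t'v+\alpha$ and $v'=(v+\beta)/|v+\beta|$, where $\alpha,\beta\in v^\perp$ and
$$|t'|\le c/2,\qquad|\alpha|\le w/4,\qquad|\beta|\le w/(4n+8).$$
Then $x'$ is interior to $P$. The line of $(x',v')$ is given by $y(t)=\alpha+(t-t')\beta$, and $|y(t)|\le w/2$ for $-1\le t\le n+1$. By Lemma \ref{cross} it passes from $P_{i-1}$ to $P_i$ through $A_i$ for $1\le i\le n$, so it has the same word as $z$. The cell of $z$ thus has measure at least a constant times $w^{d-1}(w/n)^{d-1}$, which has order $n^{-(3d-3)}$. At most $Cn^{3d-3}$ cells are that large.
\end{proof}

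\section{Lower bound in the rational case}\label{sec:rat}

Here $W$ is finite. Let $\mathcal E$ be the finite set of images under $W$ of the linear subspaces parallel to the edges of $P$. We discard the null set of directions $v$ which lie in one of them. For $E\in\mathcal E$, let $\pm\nu_E(v)$ be the unit normals of the hyperplane $E+\R v$, and let $\N(v)\subset v^\perp$ be the set of all these vectors. It contains the normal of every constraint. As $\Delta_1$ is bounded, it spans $v^\perp$.

Let $\gamma(v)\in(0,1]$ be the smallest positive number among the finitely many numbers
$$|\nu_1\wedge\dots\wedge\nu_{d-2}|\quad(\nu_k\in\N(v)),\qquad\min_{y\in v^\perp,\,|y|=1}\ \max_{\nu\in\N'}\langle\nu,y\rangle\quad(\emptyset\ne\N'\subset\N(v)).$$
This function is measurable and invariant under $W$.

\begin{theorem}\label{enclosed}
Let $T\ge4$, $2/T\le\lambda\le1$ and $0<\gamma\le1$. The points which satisfy $\gamma(v)\ge\gamma$ and are not $(\lambda,\gamma)$-enclosed on $[0,2T]$ form a set of measure at most $C\log T/(\gamma\lambda T)$.
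\end{theorem}

\subsection{Special planes}
\begin{definition}
A unit vector $u\in v^\perp$ is \emph{special} for $v$ if it is orthogonal to $d-2$ linearly independent elements of $\N(v)$.
\end{definition}

\begin{lemma}\label{cone}
Let $\N'\subset\N(v)$. Suppose that for every special $u$ there is $\nu\in\N'$ with $\langle\nu,u\rangle>0$. Then for every unit vector $y\in v^\perp$ there is $\nu\in\N'$ with $\langle\nu,y\rangle\ge\gamma(v)$.
\end{lemma}

\begin{proof}
By the definition of $\gamma(v)$, it suffices to show that no $y\ne0$ satisfies $\langle\nu,y\rangle\le0$ for all $\nu\in\N'$. Suppose that $y$ does. Consider the cone of all $y'\in v^\perp$ such that $\langle\nu,y'\rangle\le0$ for every $\nu\in\N(v)$ with $\langle\nu,y\rangle\le0$. It contains $y$. It contains no line, because $\N(v)$ is symmetric and spans $v^\perp$. So it has an extreme ray. This ray is spanned by a special vector $u$, and $\langle\nu,u\rangle\le0$ for all $\nu\in\N'$, a contradiction.
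\end{proof}

The special frames form a null set for $m$. The next lemma shows that another admissible measure detects them.

\begin{lemma}\label{special}
There is an admissible measure $\mu$ such that, for every Borel set $\mathcal B\subset P\times V$ and every $\gamma>0$,
$$m\{(x,v):\ \gamma(v)\ge\gamma,\ (x,v,u)\in\mathcal B\text{ for some special }u\}\le\frac C\gamma\,m_\mu(\mathcal B).$$
\end{lemma}

\begin{proof}
The hyperplanes containing a given $E\in\mathcal E$ form a circle, parametrized by an angle. For a tuple $(E_1,\dots,E_{d-2})$ of elements of $\mathcal E$, choose hyperplanes $H_k\supset E_k$ independently and uniformly. Discard the choices for which $\Pi=\bigcap H_k$ is not a plane, and otherwise choose an orthonormal basis of $\Pi$ uniformly. This defines a finite measure on $V$, invariant under $R_\theta$. Let $\mu$ be the normalized sum of these measures over all tuples. The sum is not zero because $\N(v)$ spans $v^\perp$. It is invariant under $W$, which permutes the tuples.

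Fix a tuple and consider the map $\Theta(v)=(E_k+\R v)_{k\le d-2}$ from the sphere to the product of the circles. The gradient of its $k$-th component is $\pm\nu_{E_k}(v)/\mathrm{dist}(v,E_k)$. Its Jacobian is therefore at least $|\nu_{E_1}(v)\wedge\dots\wedge\nu_{E_{d-2}}(v)|$, hence at least $\gamma$ on the set $U$ where this product is non-zero and $\gamma(v)\ge\gamma$. A fibre of $\Theta$ in $U$ is contained in the unit circle of the plane $\Pi=\bigcap(E_k+\R v)$. At every point $v$ of this fibre, the two special vectors defined by the tuple are those which complete $v$ to an orthonormal basis of $\Pi$.

For fixed $x$, the coarea formula thus bounds the measure of the $v\in U$ such that $(x,v,u)\in\mathcal B$ for one of these two vectors by $C\gamma^{-1}\mu\{(v,u):(x,v,u)\in\mathcal B\}$. It remains to sum over the tuples and to integrate in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{enclosed}}
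The measure $m$ and the function $\gamma(v)$ are invariant under the flow, so we may replace $[0,2T]$ by $[-T,T]$. Let $\mathcal B$ be the set of frames at which $[-T+2,T-2]\times[0,\lambda]$ is free. By Corollary \ref{strip} and Lemma \ref{special}, apart from a set of measure $C\log T/(\gamma\lambda T)$, a point $(x,v)$ with $\gamma(v)\ge\gamma$ has no special frame in $\mathcal B$.

Take such a point. By Lemma \ref{corridor}, for each special $u$ the vector $\lambda u$ is not interior to $K_{[-T,T]}$. So there is a constraint with $\lambda\langle\nu,u\rangle\ge h$, and in particular $h\le\lambda$ and $\langle\nu,u\rangle>0$. Lemma \ref{cone}, applied to the normals of the constraints with $h\le\lambda$, shows that the point is $(\lambda,\gamma)$-enclosed. \qed

\section{Lower bound in dimension three}\label{sec:three}

Now $d=3$ and $P$ is arbitrary. We use the uniform measure $m$ on $\F$.

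\begin{theorem}\label{diameter}
For every $\eta>0$ there is $b>0$ such that for all large $T$
$$m\big\{\diam K_{[-T,T]}\ge T^{-1+b/\log\log T}\big\}\le\eta.$$
\end{theorem}

We begin with needles centred on the trajectory. For $\lambda\le1$, let $G=G(\lambda,T)$ be the set of regular points for which there is a unit vector $e\in v^\perp$ with $\pm\lambda e\in K_{[-3T,3T]}$.

\begin{proposition}\label{needle}
If $\lambda T$ is large enough, then
$$m(G)^2\le C\,\frac{\log T}{\log(\lambda T)\,\log\log(\lambda T)}.$$
\end{proposition}

\subsection{A test function}
Put
$$R=(\lambda T)^{1/4},\qquad J=\lfloor\log_2R\rfloor,\qquad L=J^{1/10},\qquad r_j=2^{j/2}L^{-2}\quad(1\le j\le J).$$
We take $\lambda T$ so large that $L\ge3$. Note that $T\ge R^4$ and $L^2\le R$. The parameter $a$ ranges over $[T/R^3,T/R]$ and will be fixed in Lemma \ref{lateral}.

Choose the vector $e=e(z)$ measurably on $G$, and let
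$$G_j=\{(z,u):\ z\in G,\ |u-e(z)|\le2^{-j-1}\},\qquad f_j=\frac1{2T}\int_{-T}^T\mathbf 1_{G_j}\circ\phi_t\,dt.$$
The functions $f_j$ do not depend on $a$. Since $u$ ranges over a circle, they satisfy
\begin{equation}\label{fj}
0\le f_j\le1,\qquad c\,m(G)2^{-j}\le\int f_j\le2^{-j},\qquad|Xf_j|\le\frac1{2T}.
\end{equation}
We smooth them in the transverse direction and cut them off near the singularities:
$$g_j=S_{\sigma_j}^2f_j\ \text{ with }\ \sigma_j=\frac{r_j}{4a},\qquad\chi_j=\min\Big(1,\frac{\log^+(\rho_a/r_j)}{\log L}\Big),$$
$$F=\sum_{j=1}^J2^j\chi_jg_j.$$

The first lemma says that singularities are rare in the planes close to a needle.

\begin{lemma}\label{rare}
For $r_j\le r\le2Lr_j$ we have $\int_{\rho_a<r}g_j\le Cr^24^{-j}$.
\end{lemma}

\begin{proof}
The function $g_j$ is an average of the functions $f_j\circ\psi_s$ with $a|s|\le r_j/2$. By \eqref{lip} and the invariance of $m$, we get $\int_{\rho_a<r}g_j\le\int_{\rho_a<r+r_j/2}f_j$. It is therefore enough to prove the bound for $f_j$ and $r_j\le r\le3Lr_j$.

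Put $\tau=ra$ and $s=r/a$. Since $L^{-2}\le r\le R^{1/2}$, the range of $a$ gives
$$1\le\tau\le2T-2,\qquad s\le\lambda R^{-1/2}\le\lambda/2.$$
Consider a frame $(x,v,u)$ at which $f_j>0$ and $\rho_a<r$. By the first condition there is a unit vector $e$ with $\pm\lambda e\in K_{[-2T,2T]}$ and $|u-e|\le2^{-j-1}$. By the second condition and Lemma \ref{corridor}, there is a constraint $(\nu,h)$ on $[-\tau-2,\tau+2]$ with $h\le s|\langle\nu,u\rangle|$. Both vectors $\pm\lambda e$ obey this constraint, so $\lambda|\langle\nu,e\rangle|\le h$. Consequently
$$|\langle\nu,u\rangle|\le2^{-j-1}+|\langle\nu,e\rangle|\le2^{-j-1}+\tfrac12|\langle\nu,u\rangle|.$$
Thus $|\langle\nu,u\rangle|\le2^{-j}$ and $h\le2^{-j}s$. By Lemma \ref{near}, these frames have measure at most $C\tau s4^{-j}=Cr^24^{-j}$.
\end{proof}

\begin{lemma}\label{lateral}
Let $D_j=2^ja^{-1}Yg_j$. There is $a\in[T/R^3,T/R]$ such that
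$$\Big\|\sum_j|D_j|\Big\|^2\le CJ^{9/10}.$$
\end{lemma}

\begin{proof}
We have $D_j=4L^22^{j/2}\Psi_{\sigma_j}f_j$. Since $d\sigma_j/\sigma_j=-da/a$, Lemma \ref{smooth} and \eqref{fj} give
$$\|D_j\|_\infty\le4L^22^{j/2},\qquad\|D_j\|_1\le4L^22^{-j/2},\qquad\int\|D_j\|^2\,\frac{da}a\le CL^4.$$
The range of $a$ has measure $2\log R\ge J$ for $da/a$. So for some $a$ we have $\sum_j\|D_j\|^2\le CL^4$.

For this $a$ we expand the square. The terms with $|j-k|\le\sqrt J$ contribute at most $C\sqrt J\sum_j\|D_j\|^2\le CL^4\sqrt J$. For $j<k$ we also have
$$\int|D_jD_k|\le\|D_j\|_\infty\|D_k\|_1\le16L^42^{(j-k)/2},$$
so the other terms contribute at most $CL^4J2^{-\sqrt J/2}\le CL^4$. Finally $L^4\sqrt J=J^{9/10}$.
\end{proof}

We fix this value of $a$.

\begin{lemma}\label{energy}
The function $F$ is a test function, and $\|XF\|\,\|YF\|\le CJ/\log J$.
\end{lemma}

\begin{proof}
The function $g_j$ is Lipschitz along the orbits of $\psi_s$. Where $\rho_a>r_j/2$, we have $\psi_s\phi_t=\phi_t\psi_s$ for $|s|\le2\sigma_j$ and $t$ small. On this set, which contains $\{\rho_a\ge r_j\}$, it follows that $g_j$ is also Lipschitz along almost every orbit of $\phi_t$, with $|Xg_j|\le1/(2T)$. Since $\chi_j$ vanishes where $\rho_a\le r_j$, we see that $F$ is a test function and that
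\begin{equation}\label{along}
a\sum_j2^j\chi_j|Xg_j|\le\frac{2^Ja}T\le1.
\end{equation}

By \eqref{lip}, both $a|X\chi_j|$ and $a^{-1}|Y\chi_j|$ are at most
$$q_j=\frac{\mathbf 1_{\{r_j\le\rho_a\le Lr_j\}}}{\rho_a\log L}.$$
We split the range of $\rho_a$ into at most $C\log L$ dyadic intervals and apply Lemma \ref{rare} to each of them. This gives $\int g_jq_j^2\le C4^{-j}/\log L$. We have $g_jg_kq_jq_k\le g_kq_k^2$, because $g_j\le1$ and $q_j=q_k$ where both are non-zero. Hence $\Phi=\sum_j2^jg_jq_j$ satisfies
\begin{equation}\label{cutoff}
\|\Phi\|^2\le2\sum_{j\le k}2^{j+k}\int g_kq_k^2\le\frac{CJ}{\log L}\le\frac{CJ}{\log J}.
\end{equation}
By the Leibniz rule and \eqref{along},
$$a|XF|\le\Phi+1,\qquad a^{-1}|YF|\le\Phi+\sum_j|D_j|.$$
The lemma follows from \eqref{cutoff} and Lemma \ref{lateral}.
\end{proof}

\subsection{Proof of Proposition \ref{needle}}
We have $\int g_j=\int f_j$, and $\chi_j=1$ where $\rho_a\ge Lr_j$. By \eqref{fj} and Lemma \ref{rare},
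$$\int F\ge\sum_j2^j\big(c\,m(G)2^{-j}-CL^2r_j^24^{-j}\big)=J\big(c\,m(G)-CL^{-2}\big).$$
If the square $[-1/T,1/T]^2$ is not free, then $\rho_a\le a/T\le1/R\le r_1$, so $F=0$. Proposition \ref{key} with $\delta=1/T$, together with Lemma \ref{energy}, gives $\big(\int F\big)^2\le CJ\log T/\log J$. Therefore
$$m(G)^2\le C\,\frac{\log T}{J\log J}+CJ^{-2/5}.$$
Since $J\le\log T$, the first term dominates. As $J$ is comparable to $\log(\lambda T)$, the proposition is proved. \qed

\subsection{Proof of Theorem \ref{diameter}}
Let $N=\lfloor T\rfloor-1$, $T'=T/(4C_0)$ and $K^N=\bigcap_{|i|\le N}\Delta_i$. For large $T$, Lemma \ref{times} gives
$$K_{[-T,T]}\subset K^N\subset K_{[-3T',3T']}.$$

Fix $v$. Up to null sets, the points $x$ which give the same faces $A_{-N},\dots,A_N$ form the convex set $Q=\{x\in P:\pi_vx\in K\}$, where $K=\bigcap_{|i|\le N}\pi_vA_i$. We have $\pi_vQ=K$, and $K^N=K-\pi_vx$ for $x\in Q$. Suppose that $\diam K\ge4\lambda$. There are then a point $x_0\in Q$ and a unit vector $e$ with $\pi_vx_0\pm2\lambda e\in K$. By convexity, every $x\in\frac12(Q+x_0)$ lies in $Q$ and satisfies $\pi_vx\pm\lambda e\in K$. These points fill one eighth of $Q$. Summing over the sets $Q$ and integrating in $v$, we obtain
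$$m\{\diam K_{[-T,T]}\ge4\lambda\}\le8\,m\big(G(\lambda,T')\big).$$

Take $4\lambda=T^{-1+b/\log\log T}$ with $b\ge1$. As $T\to\infty$,
$$\log(\lambda T')\,\log\log(\lambda T')\sim b\log T.$$
By Proposition \ref{needle}, the right side of the previous inequality is at most $C/\sqrt b$ for large $T$. It suffices to choose $b$ large. \qed

\begin{remark}
In dimension $d$ the set $G_j$ would have measure of order $2^{-j(d-2)}m(G)$. For $d\ge4$ the contributions of the different values of $j$ are then no longer of the same size, and nothing is gained by summing them. This is why Theorem \ref{three} is stated in $\R^3$.
\end{remark}

\section{Proof of the main theorems}

The upper bounds are given by Theorem \ref{upper}. For the lower bounds put $\eta=(1-\eps)/8$.

\subsection{Proof of Theorem \ref{three}}
Let $b$ be given by Theorem \ref{diameter}, let $\lambda=T^{-1+b/\log\log T}$, and let $w=c/T$ with $c$ small. By that theorem, Lemma \ref{near} and the invariance of $m$, outside a set of measure $2\eta$ we have
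$$B(w)\subset K_{[0,2T]}\quad\text{and}\quad\diam K_{[0,2T]}<\lambda.$$
For such a point and any unit vector $y\in v^\perp$, the vector $\lambda y$ violates a constraint, so $\lambda\langle\nu,y\rangle>h\ge w$. The point is therefore $(\lambda,\gamma)$-enclosed with $\gamma=w/\lambda$. Proposition \ref{count} gives
$$p_\eps(n)\ge c\lambda^{-6}=c\,T^{6-6b/\log\log T}\qquad\text{when }n\ge CT^{1+b/\log\log T}.$$
For large $n$ this condition holds with $T=n^{1-2b/\log\log n}$. Hence $p_\eps(n)\ge n^{6-C/\log\log n}$. \qed

\subsection{Proof of Theorem \ref{rational}}
Fix $\gamma>0$ such that $m\{\gamma(v)<\gamma\}\le\eta$. Take $T=\gamma n/(11C_0)$ and $\lambda=C_1\log T/T$. If $C_1$ is large enough, Theorem \ref{enclosed} shows that all points outside a set of measure $2\eta$ are $(\lambda,\gamma)$-enclosed on $[0,2T]$. Proposition \ref{count} gives $p_\eps(n)\ge c\big(n^3/(\log n)^2\big)^{d-1}$.

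For the directional complexity take $T=2^k$ and $\lambda=(\log T)^3/T$. For each rational $\gamma\in(0,1]$, the bounds of Theorem \ref{enclosed} are summable in $k$. By the Borel--Cantelli lemma and Fubini's theorem, almost every $v$ has the following property, for any rational $0<\gamma\le\gamma(v)$: for almost every $x$, the point $(x,v)$ is $(\lambda,\gamma)$-enclosed on $[0,2T]$ for all large $k$. This implies $K_{[0,2T]}\subset B(\lambda/\gamma)$.

Fix such $v$ and $\gamma$. For large $k$, the last inclusion holds for a set of $x$ filling half of $P$. If $x$ is in this set and $n\ge C_0(1+2T)$, then the points $x'$ such that $(x',v)$ has the same word of length $n$ lie in a cylinder of volume $C(\lambda/\gamma)^{d-1}$. Hence $p(n,v)\ge c(\gamma/\lambda)^{d-1}$. Taking the largest $k$ allowed by $n$ completes the proof. \qed

\end{document}
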